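\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\defnref}[1]{Definition~\ref{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\newcommand{\PIN}{\mathrm{PIN}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
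\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Feldman--Moore theorem without conditional expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximal abelian subalgebras, Groupoids, Depth two, Cartan subalgebras.}
\subjclass{Primary 46L10; Secondary 22A22, 46L36.}

\begin{document}

\begin{abstract} This article determines what becomes of the Feldman--Moore theorem when there is no conditional expectation. A maximal abelian subalgebra of an arbitrary W*-algebra comes from a twisted locally compact groupoid with Haar system if and only if it has depth two. It is then a corner of the tensor product of a Cartan subalgebra with a maximal abelian subalgebra of a type I factor. No separability or regularity is assumed. Regularity cannot replace depth two: there is a $\mathrm{II}_\infty$ factor with separable predual which has a regular maximal abelian subalgebra and no Cartan subalgebra.
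\end{abstract}

\maketitle

\section*{Introduction}

A maximal abelian subalgebra (masa) $B$ of a W*-algebra $A$ is Cartan if it is regular and is the range of a faithful normal conditional expectation. For $A$ with separable predual, Feldman and Moore \cite{fm} realized such a subalgebra as the diagonal of a twisted equivalence relation with countable classes. Donsig, Fuller and Pitts \cite{dfp} removed the separability by means of inverse semigroups. Renault \cite{ren:W} realized $(A,B)$ by a twisted \'etale groupoid when $B$ is countably decomposable, and deduced the Feldman--Moore theorem from this realization. The expectation reflects the fact that the groupoid is \'etale. It is missing for a free action of a non-discrete locally compact group, and already for a diffuse masa of a type I factor. Two questions arise. Which masas come from a twisted groupoid with Haar system, \'etale or not? Is regularity sufficient?

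The first question is answered by \thmref{main}, for all masas of all W*-algebras. The necessary and sufficient condition is depth two: the $A$-$B$-bimodule $L^2(A)\otimes_BL^2(A)$ must be contained in a multiple of $L^2(A)$. The theorem also lists the solutions. They are the corners of tensor products of a Cartan pair with a pair $(\BB(L^2(Z)),L^\infty(Z))$. The groupoid can be taken Hausdorff and principal, and second countable when the predual is separable. It can be taken \'etale when there is an expectation, so that the realization theorem of \cite{ren:W} is a special case.

The answer to the second question is negative in a strong sense. \thmref{example} gives a $\mathrm{II}_\infty$ factor with a regular masa, none of whose masas comes from a groupoid. In particular, this factor has no Cartan subalgebra. Since it is semifinite, it admits an operator-valued weight onto the regular masa. Hence the expectation in the Feldman--Moore theorem cannot be replaced by an operator-valued weight either. The hyperfinite $\mathrm{II}_\infty$ factor also contains a regular masa which does not come from a groupoid (\corref{hyperfinite}).

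In the separable case, \thmref{main} has close antecedents, and no priority is claimed for that case. Takesaki \cite{tak} attached an equivalence relation to every masa. Hahn \cite{hah:rec} reconstructed factors from measures on this relation (see also \cite{bro}), and Sutherland \cite{sut:masa, sut:cartan} studied general masas and generalized Cartan subalgebras. Countable sections of measured groupoids are due to Feldman, Hahn and Moore \cite{fhm} and to Ramsay \cite{ram}. Depth two inclusions which carry a suitable operator-valued weight are related to quantum groupoids in \cite{ev, eno}. The section theorems rely on standard Borel spaces, and they are not used here. Their substitute is a gap in the distances between certain pure states (\lemref{gap}), whose proof is inspired by Weil's construction of the topology of a measured group. An averaging argument carries this separable information back to the whole algebra. \thmref{example} combines a dilation by coherent states with three deep results: the weak compactness theorem of Ozawa and Popa \cite{op}, the dichotomy of Popa and Vaes \cite{pv}, and the expansion theorem of Salehi Golsefidy and Varj\'u \cite{sgv}.
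\vskip2mm
The paper has four sections. The first one shows that groupoid pairs have depth two and treats the masas which have an expectation. The second one gives the local structure of a pair of depth two. The realization theorem is proved in the third section. The counterexample occupies the fourth.
\vskip2mm
We use the notation of \cite{ren:W} for groupoids; in particular $r$ and $d$ are the range and domain maps. All our groupoids are Hausdorff. Scalar products are linear in the first variable. The facts used about standard forms and relative tensor products can be found in \cite[Chapter IX]{tak:book}.

\section{Groupoid pairs and depth two}

\subsection{Pairs} A {\it pair} $(A,B)$ consists of a W*-algebra $A$ and a masa $B$ of $A$. Its {\it corners} are the pairs $(eAe,Be)$, where $e$ is a projection of $B$. Let $\PIN(B)$ be the set of partial isometries $v\in A$ such that $vBv^*$ and $v^*Bv$ are contained in $B$. The masa is {\it regular} if $\PIN(B)$ generates $A$. The pair is {\it Cartan} if moreover there is a faithful normal conditional expectation of $A$ onto $B$. A {\it type I pair} is a pair $(\BB(L^2(Z)),L^\infty(Z))$, where $Z$ is a locally compact space with a Radon measure of full support. Every masa of a type I factor is of this form.

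Let $H=L^2(A)$ be the standard bimodule, with conjugation $J$. We write $\rho(b)\zeta=\zeta b$ and $A_1=\rho(B)'$. The algebra $A_1$ is of type I, with centre $\rho(B)$. It is generated by $A$ and $\rho(B)$, because $B$ is maximal abelian.

\begin{defn}\label{depth} The pair $(A,B)$ has {\it depth two} if the $A$-$B$-bimodule $H\otimes_BH$ is contained in a multiple of $H$.
\end{defn}

Equivalently, the left action of $A$ and the right action of $B$ on $H\otimes_BH$ extend to a normal representation of $A_1$. This is the Hilbert space form of the algebraic definition of \cite{ks}. Depth two passes to corners, since $L^2(eAe)=eHe$ and $eHe\otimes_{Be}eHe\subset e(H\otimes_BH)e$.

\subsection{Groupoid pairs} Let $(G,\Sigma)$ be a twisted locally compact groupoid with a Haar system, and let $\mu$ be a quasi-invariant Radon measure on $X=G^{(0)}$. Let $\lambda_x$ be the Haar measure of $G_x=d^{-1}(x)$ and put $d^*\mu=\int\lambda_x\,d\mu(x)$. The elements of $C_c(G,\Sigma)$ are the continuous compactly supported functions on $\Sigma$ which satisfy $f(\theta\sigma)=\overline\theta f(\sigma)$ for $|\theta|=1$. Acting by left convolution on $L^2(G,\Sigma,d^*\mu)$, they generate the algebra $W^*(G,\Sigma,\mu)$. It contains $L^\infty(X,\mu)$, where $b$ acts as multiplication by $b\circ r$.

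\begin{defn} A pair is a {\it groupoid pair} if it is isomorphic to $(W^*(G,\Sigma,\mu),L^\infty(X,\mu))$ for some $(G,\Sigma,\mu)$ as above.
\end{defn}

\begin{prop}\label{necessary} A groupoid pair has depth two.
\end{prop}

\begin{proof} The algebra $C_c(G,\Sigma)$ is a left Hilbert algebra. Its modular operator is the multiplication by the Radon--Nikodym derivative $\Delta$ of $\mu$, and $Jf=\Delta^{1/2}f^*$ (see \cite{hah:regular}; this computation does not use second countability). Thus $H=L^2(G,\Sigma,d^*\mu)$, and $\rho(b)$ is the multiplication by $b\circ d$.

Let $\mathcal E$ be the Hilbert $C_0(X)$-module obtained by completing $C_c(G,\Sigma)$ for the product $x\mapsto\int\overline fg\,d\lambda_x$. The identification $H\otimes_B\K=\mathcal E\otimes_{C_0(X)}\K$ holds for $\K=L^2(X,\mu)$, hence for every normal $B$-module $\K$. Take $\K=L^2(G,d^*\mu)$, on which $b$ acts by $b\circ d$. The elements of $H\otimes_B\K$ are then functions of $(\sigma,\gamma)\in\Sigma\times G$ with $d(\sigma)=d(\gamma)$, which are square integrable for $\int\lambda_x\times\lambda_x\,d\mu(x)$. For $f,g\in C_c(G,\Sigma)$ put
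\[W(f\otimes g)(\sigma,\gamma)=f(\sigma\tau^{-1})g(\tau),\]
where $\tau\in\Sigma$ is any lift of $\gamma$. By invariance of the Haar system, $W$ extends to an isometry of $H\otimes_BH$ into $H\otimes_B\K$. It commutes with left convolutions and with the right action of $B$. Finally, $\K$ is contained in a multiple of $L^2(B)$, so $H\otimes_B\K$ is contained in a multiple of $H$.
\end{proof}

The next lemma is the theorem of \cite{ren:W}, in the slightly sharper form that we need.

\begin{lem}\label{cartan} Let $(A,B)$ be a Cartan pair and let $(p_i)$ be a partition of unity by countably decomposable projections of $B$. Then $(A,B)$ is the pair of a twisted principal \'etale groupoid with totally disconnected unit space, and the $p_i$ correspond to a partition of this space into compact open sets. If $A$ has a separable predual, the groupoid can be taken second countable.
\end{lem}

\begin{proof} Let $E$ be the expectation. Given $v\in\PIN(B)$, let $e_0$ be the largest projection of $Bv^*v$ such that $ve_0\in B$. Since $B$ is a masa, every non-zero projection of $B$ under $v^*v-e_0$ majorizes a non-zero projection $f\in B$ with $fvf=0$. If $e_1\le v^*v-e_0$ is maximal with this property, then $v^*v-e_0\le e_1\vee ve_1v^*\vee v^*e_1v$. This gives Frol\'ik's decomposition
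\[v^*v=e_0+e_1+e_2+e_3,\qquad ve_0\in B,\qquad e_kve_k=0\quad(k=1,2,3).\]
In particular $E(v)=ve_0$.

Let $\mathcal S$ be the inverse semigroup of the $v\in\PIN(B)$ whose two supports lie under finite sums of the $p_i$. In the separable case, replace $\mathcal S$ by a countable inverse subsemigroup which generates $A$ and whose idempotents form a Boolean ring containing the $p_i$. Choose it so large that, for each of its elements $v$, it contains the $e_k$, and that $ve_0$ is a norm limit of linear combinations of its idempotents. Let $D$ be the C*-algebra generated by $\mathcal S$ and $C$ the one generated by the idempotents. Then $E(D)=C$, so $C$ is weakly dense in $B$ and maximal abelian in $D$. By the above decomposition, a state of $D$ which extends a character $\chi$ of $C$ is equal to $\chi\circ E$.

Thus $C$ is a C*-diagonal of $D$. By \cite{kum} (see also \cite[Theorem 5.9 and Proposition 5.11]{ren:cartan} and \cite{raa}), $(D,C)$ is isomorphic to $(C^*_{\rm red}(G,\Sigma),C_0(G^{(0)}))$, where $G$ is principal and \'etale, and second countable if $D$ is separable. A sum $\mu$ of faithful normal states of the $Bp_i$ gives a Radon measure on $G^{(0)}$. It is quasi-invariant because the normalizers of $C$ normalize $B$. Since $Dp_i$ is strongly dense in $Ap_i$, the regular representation of $D$ is the restriction of the GNS representation of $A$ for the weight $\mu\circ E$. Hence $W^*(G,\Sigma,\mu)=A$.
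\end{proof}

\subsection{Masas with an expectation} We shall use twice the following elementary fact.

\begin{lem}\label{abelian} A masa of a non-zero finite type I algebra $M$ contains a non-zero abelian projection of $M$.
\end{lem}

\begin{proof} Choose a non-zero projection $h$ of the masa such that $hMh$ is homogeneous of least possible degree. If this degree is not one, the masa contains a projection of $hMh$ which is not central in $hMh$. A suitable central cut of this projection has smaller degree.
\end{proof}

The last part of the next proof is familiar for finite algebras \cite{ps}.

\begin{prop}\label{expected} Let $(A,B)$ be a pair of depth two. If there is a faithful normal conditional expectation $E$ of $A$ onto $B$, the pair is Cartan.
\end{prop}

\begin{proof} By passing to corners, we may assume that $B$ has a faithful normal state $\mu$. The vector $\xi\in H$ which represents $\mu\circ E$ is cyclic and commutes with $B$. Every vector which commutes with $B$ lies in $\overline{B\xi}$. Indeed, the projection of $a\xi$ on the space of these vectors lies in the closed convex hull of the vectors $uau^*\xi$, with $u$ unitary in $B$. It is therefore of the form $a'\xi$ with $a'\in B'\cap A=B$. The projection $q\in A_1$ onto $\overline{B\xi}$ has central support $1$ and satisfies $bq=\rho(b)q$.

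Let $H'\subset H$ be a non-zero closed $B$-$B$-subbimodule, with projection $g\in B'\cap A_1$. By depth two, $A_1$ acts normally on $H\otimes_BJH'$. The image of $q$ is non-zero, so this space contains a non-zero vector $\zeta$ such that $b\zeta=\zeta b$ for all $b\in B$. The canonical isomorphism $H\otimes_B\overline H\simeq L^2(A_1)$ identifies $H\otimes_BJH'$ with $L^2(A_1)g$. We view $\zeta$ as a square integrable operator for a trace on $A_1$. A suitable spectral projection of $|\zeta|$ is then a non-zero finite projection $g'\le g$ of $A_1$ which commutes with $B$. By \lemref{abelian}, applied to a masa of $g'A_1g'$ containing $Bg'$, we may take $g'$ abelian. This means that the right action of $B$ is maximal abelian on $g'H$. This property passes to subbimodules. Applying the same argument to $Jg'H$, we obtain a non-zero subbimodule of $H'$ on which both actions of $B$ are maximal abelian, so that they have the same image.

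Hence there are a non-zero $\eta\in H'$, projections $e_1,e_2\in B$ and an isomorphism $\theta:Be_1\to Be_2$ such that $\eta=e_1\eta e_2$ and $b\eta=\eta\theta(b)$ for $b\in Be_1$. Write $\eta=v|\eta|$. By uniqueness of the polar decomposition, $uv=v\theta(u)$ and $\theta(u)|\eta|=|\eta|\theta(u)$ for every unitary $u$ of $Be_1$. Therefore $v\in\PIN(B)$ and $|\eta|\in\overline{B\xi}$.

Let $N$ be the algebra generated by $\PIN(B)$. We have shown that the bimodule $\overline{N\xi}$ meets every non-zero closed subbimodule. So its orthogonal complement is zero. The modular group of $\mu\circ E$ fixes $B$ pointwise, hence leaves $N$ invariant. By Takesaki's theorem, $N=A$.
\end{proof}

\section{Local structure of a pair of depth two}

Up to \propref{local}, $(A,B)$ is a pair of depth two and $\mu$ is a faithful normal state of $B$. We write $B=C(\Omega)=L^\infty(\Omega,\mu)$, where $\Omega$ is the spectrum of $B$.

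\subsection{Admissible maps} Extend $\mu$ to a normal state of $A$, represented by a vector $\xi$ of the positive cone of $H$. Since $J\xi=\xi$, the map $V:b\mapsto\xi b$ is an isometry of $L^2(B,\mu)$ into $H$. The vector $\xi$ is separating for $\rho(B)$, hence cyclic for $A_1$. Put $q=VV^*\in A_1$. For $t\in A_1$ we have
\begin{equation}\label{q} V^*tV\in B,\qquad qtq=q\rho(V^*tV).\end{equation}
Put $E(a)=V^*aV$ for $a\in A$, and let $P$ be the restriction of $E$ to $B$. The unital positive map $E:A\to B$ is the generalized expectation of \cite{ac}; it need not be a projection. It satisfies $\mu(E(a)b)=\la a\xi b,\xi\ra$. Using $J\xi=\xi$ again, we get $\mu(P(b)c)=\mu(bP(c))$ for $b,c\in B$.

The C*-algebra $\mathfrak A=C(\Omega,A)$ acts on $H$ by $a\otimes b\mapsto a\rho(b)$. It contains the dense subalgebra of {\it step elements} $\sum a_k\otimes b_k$, where $(b_k)$ is a finite partition of unity by projections of $B$. A positive map $\Phi:A\to B$ defines a positive functional on $\mathfrak A$ by
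\[\hat\Phi(a\otimes b)=\mu(\Phi(a)b).\]
We write $\Phi\le\Psi$ if $\Psi-\Phi$ is positive. This is equivalent to $\hat\Phi\le\hat\Psi$.

\begin{defn} A positive map $\Phi:A\to B$ is {\it admissible} if $\hat\Phi$ is a countable sum of vector functionals of $H$. We then view $\hat\Phi$ also as a normal functional on $A_1$.
\end{defn}

The map $E$ is admissible. Finite sums of admissible maps are admissible, and so is a positive map dominated by an admissible map.

\begin{lem}\label{admissible} Let $\Phi,\Psi:A\to B$ be positive maps.
\begin{enumerate}
\item If $\Phi$ is admissible, so is $P\Phi$.
\item There is a largest admissible map $\Psi_0\le\Psi$. If $\Psi_0=0$ and $\Phi$ is admissible, then $\|\hat\Psi-\hat\Phi\|=\|\hat\Psi\|+\|\hat\Phi\|$.
\end{enumerate}
\end{lem}

\begin{proof} (i) Write $\hat\Phi=\sum\la\,\cdot\,\zeta_j,\zeta_j\ra$. The maps $V_j:b\mapsto\zeta_jb$ are bounded from $L^2(B,\mu)$ to $H$, and $\Phi(a)=\sum V_j^*aV_j$. Therefore
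\[\mu(P\Phi(a)b)=\la\Phi(a)\xi b,\xi\ra=\sum\la a(\zeta_j\otimes\xi)b,\zeta_j\otimes\xi\ra,\]
where $\zeta_j\otimes\xi\in H\otimes_BH$. We conclude by depth two.

(ii) Let $z\in\mathfrak A^{**}$ be the central support of the representation on $H$. A map $\Phi$ is admissible exactly when $z\hat\Phi=\hat\Phi$. For $a\ge0$, the functional $b\mapsto z\hat\Psi(a\otimes b)$ is dominated by a multiple of $\mu$. Its density $\Psi_0(a)$ defines a map with $\hat\Psi_0=z\hat\Psi$, and both assertions follow.
\end{proof}

In particular, for each $n\ge0$, the functional $\widehat{P^nE}$ is the sum of the vector functionals of a sequence $(\zeta_{n,j})_j$ of $H$. We fix such sequences.

\subsection{A field of pure states}

\begin{lem}\label{model} There are separable unital C*-algebras $B_s\subset B$ and $D\subset A$, with $E(D)\subset B_s\subset D$, such that the closed span $H_s$ of $D\xi B_s$ has the following properties:
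\begin{enumerate}
\item it contains all the vectors $\zeta_{n,j}$;
\item there are step elements $t_n=\sum_ka_{n,k}\rho(b_{n,k})$, with $b_{n,k}\in B_s$, $a_{n,k}\in D$ and $0\le a_{n,k}\le1$, which converge strongly to $q$ on $H_s$.
\end{enumerate}
\end{lem}

\begin{proof} Since $A\xi B$ is total in $H$, countably many elements of $A$ and $B$ suffice for (i). The step elements form a strongly dense $*$-subalgebra of $A_1$, and the continuous functional calculus acts on them coefficient by coefficient. By Kaplansky's argument, $q$ is a strong limit of step elements whose coefficients lie between $0$ and $1$. Now build increasing sequences of separable algebras $D_n$ and $B_n$, together with dense sequences in the closed spans of the sets $D_n\xi B_n$. At stage $n$, choose $t_n$ which approximates $q$ within $1/n$ on the first $n$ vectors of each of the first $n$ sequences. Then adjoin its coefficients, its projections and $E(D_n)$. The closures of the unions are the required algebras.
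\end{proof}

Let $X$ be the spectrum of $B_s$. It is a compact metrizable space, and we still denote by $\mu$ the induced measure. For $x\in X$, the formula $\omega_x(a)=E(a)(x)$ defines a state of $D$. Let $(\pi_x,H_x,\xi_x)$ be its GNS representation and $q_x$ the projection onto $\C\xi_x$. The restriction of $\omega_x$ to $B_s$ is a probability measure $P_x$ on $X$, and the measure $\int\delta_x\times P_x\,d\mu(x)$ on $X\times X$ is symmetric. We put $P^2_x=\int P_w\,dP_x(w)$ and
\[\delta(x,y)=\|\omega_x-\omega_y\|.\]
The function $\delta$ is a lower semicontinuous pseudometric. Let $[x]$ be the set of $y$ such that $\omega_y$ is a vector state of $\pi_x$. It is separable for $\delta$.

\begin{lem}\label{pure} For almost every $x$, the representation $\pi_x$ is irreducible, and the measures $P_x$ and $P^2_x$ are concentrated on $[x]$.
\end{lem}

\begin{proof} The map $a\xi b\mapsto(b(x)\pi_x(a)\xi_x)_x$ identifies $H_s$ with $\int^\oplus H_x\,d\mu(x)$, and the restriction of $q$ with $\int^\oplus q_x\,d\mu(x)$. By \lemref{model}(ii), after passing to a subsequence, for almost every $x$ the projection $q_x$ is the strong limit of a sequence $\pi_x(a_{n,k(n,x)})$. Since $\xi_x$ is cyclic, $\pi_x$ is irreducible.

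By \lemref{model}(i), for almost every $x$ and all $a\in D$,
\[\int\omega_y(a)\,dP_x(y)=PE(a)(x)=\sum_j\la\pi_x(a)\zeta_{1,j}(x),\zeta_{1,j}(x)\ra.\]
Hence, for every Borel set $S$, the functional $\int_S\omega_y\,dP_x(y)$ is given by a trace class operator on $H_x$, of norm $P_x(S)$. The trace class operators on $H_x$ form a separable dual space, so this vector measure has a density (Dunford--Pettis theorem). Thus $\omega_y$ is $\pi_x$-normal for $P_x$-almost every $y$. Since $\int P_x\,d\mu(x)=\mu$, for almost every $x$ it is also pure for $P_x$-almost every $y$. It is then a vector state of $\pi_x$, and $[y]=[x]$. This proves the assertion for $P_x$, and the assertion for $P_x^2$ follows.
\end{proof}

\begin{lem}\label{gap} There is a compact set $U\subset X$ of positive measure such that, for $x,y\in U$, the inequality $\delta(x,y)\le1$ implies $\delta(x,y)\le1/4$.
\end{lem}

\begin{proof} Put $\eta=1/400$. Let $O(y)$ be the open $\delta$-ball of centre $y$ and radius $\eta$, and put $g(w,y)=P_w(O(y))$. For almost every $w$, the measure $P_w$ lives on a $\delta$-separable set, so $g(w,y)>0$ for $P_w$-almost every $y$. By symmetry, for almost every $y$, we have $g(w,y)>0$ for $P_y$-almost every $w$. Choose $\varepsilon>0$ and a Borel set $U_1$ of positive measure such that
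\[P_y\{w:g(w,y)\ge\varepsilon\}\ge3/4\qquad(y\in U_1).\]
If $\delta(x,y)\le1$, the measures $P_x$ and $P_y$ differ by at most $1/2$ on each Borel set. Consequently
\begin{equation}\label{volume} P^2_x(O(y))=\int g(w,y)\,dP_x(w)\ge\varepsilon/4\qquad\hbox{if }y\in U_1\hbox{ and }\delta(x,y)\le1.\end{equation}

Suppose that $\pi_x$ is irreducible and that $\omega_y$ is given by a unit vector $\zeta\in H_x$. Then $\la q_x\zeta,\zeta\ra=1-\delta(x,y)^2/4$. For almost every $x$, the projection $q_x$ is a strong limit of operators $\pi_x(a_{n,k})$, and $P_x^2$ is concentrated on $[x]$. So one of the $a_{n,k}$, say $a$, satisfies
\[\omega_x(a)>1-\eta,\qquad P^2_x\{y:\omega_y(a)\ge1-\delta(x,y)^2/4+\eta\}<\varepsilon/4.\]
As there are countably many $a_{n,k}$, the same $a$ works for all $x$ in a compact set $U\subset U_1$ of positive measure.

Let $x,y\in U$ with $\delta(x,y)\le1$. By \eqref{volume}, there is $y'\in O(y)$ such that $\omega_{y'}(a)<1-\delta(x,y')^2/4+\eta$. On the other hand, $\omega_{y'}(a)>\omega_y(a)-\eta>1-2\eta$. Thus $\delta(x,y')^2<12\eta$, and $\delta(x,y)<\eta+\sqrt{12\eta}<1/4$.
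\end{proof}

It follows that
\[F=\{(x,y)\in U\times U:\delta(x,y)\le1/4\}\]
is a closed equivalence relation on $U$. By \lemref{pure}, for almost every $w$, the restriction of $P_w$ to $U$ is carried by countably many $F$-classes.

\subsection{Averaging} We return to the whole algebra $B$. Bounded Borel functions on $X$ define elements of $B$; let $e={\bf1}_U$. Let $\nu$ be the symmetric Radon measure on $\Omega\times\Omega$ given by
\[\nu(b\otimes c)=\mu(P(b)P(c))=\mu(P^2(b)c).\]
Its marginals are equal to $\mu$. Let $\tilde F$ be the inverse image of $F$ in $\Omega\times\Omega$. Define positive maps $P_F$ and $K$ of $B$ into itself by
\[\mu(P_F(b)c)=\int_{\tilde F}b\otimes c\,d\nu,\qquad K(b)=P_F(b)+(1-P_F(1))b.\]
The map $K$ is unital, symmetric with respect to $\mu$, and satisfies $K\le\id+P^2$. Moreover
\[\mu\big(c^*(c-K(c))\big)=\frac12\int_{\tilde F}|c\otimes1-1\otimes c|^2\,d\nu.\]
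So the fixed points of $K$ are the $c\in B$ such that $c\otimes1=1\otimes c$ almost everywhere on $\tilde F$. They form a W*-subalgebra $C$ of $B$. It contains every bounded Borel function on $X$ which is constant on the $F$-classes, and in particular $e$.

\begin{lem}\label{averaging} There is a non-zero admissible map with values in $Ce$.
\end{lem}

\begin{proof} Let $a\in D$ with $0\le a\le1$. Let $h$ be equal to $E(a)$ outside $U$ and, on each $F$-class, to the minimum of $E(a)$ on that class. Then $h$ is Borel, $h\in C$ and $E(a)-1/4\le h\le E(a)$. Hence
\begin{equation}\label{lower} K^mE(a)\ge h\ge E(a)-1/4\qquad(m\ge0).\end{equation}

Since $K^mE\le(\id+P^2)^mE$, the map $K^mE$ is admissible. Its functional is dominated by a sum of vector functionals of vectors of $H_s$. Consider the normal states
\[\theta_m(t)=\mu(e)^{-1}\,\widehat{K^mE}(t\rho(e))\]
of $A_1$. They agree on $\rho(B)$, and $\theta_0(q)=1$. By \lemref{model}(ii) and \eqref{lower},
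\[\theta_m(q)=\lim_n\theta_m(t_n)\ge\lim_n\theta_0(t_n)-1/4=3/4.\]
Let $t\in A_1$ be a contraction and $b=V^*tV$. The Cauchy--Schwarz inequality gives $|\theta_m(t)-\theta_m(qtq)|\le1$. By \eqref{q}, we have $|\theta_m(qtq)-\theta_m(\rho(b))|\le1/4$ and $\theta_m(\rho(b))=\theta_0(\rho(b))=\theta_0(t)$. Therefore $\|\theta_m-\theta_0\|\le5/4$.

By the mean ergodic theorem, the Ces\`aro means of the $K^m$ converge pointwise, in the norm of $L^2(\mu)$, to a unital positive map $E_C:B\to C$. Put $\Psi(a)=eE_C(E(a))$. The state $\mu(e)^{-1}\hat\Psi$ of $\mathfrak A$ is the weak limit of the Ces\`aro means of the $\theta_m$. Its distance to $\theta_0$ is thus at most $5/4<2$. By \lemref{admissible}(ii), the largest admissible map $\Phi\le\Psi$ is non-zero.

The map $K\Phi\le\Phi+P^2\Phi$ is admissible, and $K\Phi\le K\Psi=\Psi$. By maximality, $K\Phi\le\Phi$. Since $\mu\circ K=\mu$ and $\mu$ is faithful, $K\Phi=\Phi$. So $\Phi$ takes its values in $C$, and in $Ce$ because $\Phi\le\Psi$.
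\end{proof}

\begin{lem}\label{central} For every non-zero projection $f\in Be$, the space $fHf$ contains a non-zero vector which commutes with $C$.
\end{lem}

\begin{proof} For $w\in\Omega$, let $m_w$ be the measure $b\mapsto P(fb)(w)$ on $X$. It is dominated by $P_x$, where $x$ is the image of $w$ in $X$. The measure $\int m_w\,d\mu(w)$ has mass $\mu(f)>0$ and is concentrated on $U$. Hence, for $w$ in a set of positive measure, $m_w$ charges some $F$-class. The image of $(f\otimes f)\nu$ in $X\times X$ is $\int m_w\times m_w\,d\mu(w)$. We deduce that $\int_{\tilde F}f\otimes f\,d\nu>0$.

The left and right actions of $B$ on $H$ define a spectral measure on $\Omega\times\Omega$. The sum of the scalar spectral measures of the vectors $\zeta_{1,j}$ is $\nu$. Let $\zeta_j$ be the component of $\zeta_{1,j}$ over $\tilde F$. By the description of $C$, every $\zeta_j$ commutes with $C$. Moreover $\sum\|f\zeta_jf\|^2=\int_{\tilde F}f\otimes f\,d\nu>0$.
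\end{proof}

We need Maharam's relative theorem (\cite{mah}, \cite[Section 333]{fre}) in the following form. If $C\subset B$ are countably decomposable abelian W*-algebras, every non-zero projection of $B$ majorizes a non-zero projection $f$ such that the inclusion $Cf\subset Bf$ is isomorphic to $Cf\otimes1\subset Cf\ovt L^\infty(Z)$. Here $Z=\{0,1\}^\kappa$, with the usual product measure, for some cardinal $\kappa\ge0$.

\begin{prop}\label{local} A non-zero pair of depth two has a non-zero corner isomorphic to
\[(A_0\ovt\BB(L^2(Z)),\,B_0\ovt L^\infty(Z)),\]
where $Z=\{0,1\}^\kappa$, and where $B_0$ is a countably decomposable masa of $A_0$ which is the range of a faithful normal conditional expectation.
\end{prop}

\begin{proof} After passing to a corner, we are in the above situation. Let $\Phi$ be given by \lemref{averaging}. Choose a non-zero projection $f\in B$ under the support of $\Phi(1)$ such that $Bf=B_0\ovt L^\infty(Z)$, where $B_0=Cf$. The map $a\mapsto\Phi(a)f$ takes its values in $B_0$. The $A$-$Bf$-bimodule $A\otimes_\Phi L^2(Bf)$ which it defines is therefore $L\otimes L^2(Z)$, where $L$ is the $A$-$B_0$-bimodule $A\otimes_\Phi L^2(B_0)$.

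Since $\Phi$ is admissible, $L\otimes L^2(Z)$ carries a normal representation of $A_1\rho(f)$. This representation is faithful on the centre, by the choice of $f$, and hence faithful. Its image is $N\ovt L^\infty(Z)$, where $N$ is generated by the actions of $A$ and $B_0$ on $L$. It follows that $N$ is of type I, with centre $B_0$. Replacing $L$ by the range of an abelian projection of $N'$ of central support $1$, we may assume that $N'=B_0$.

Now $L\otimes L^2(Z)$ and $Hf$ are two faithful normal representations of $A_1\rho(f)$ with abelian commutant. They are therefore unitarily equivalent. The commutant of $A$ on $Hf$ is the right action of $fAf$. Its commutant on $L\otimes L^2(Z)$ is $A_0^{\rm op}\ovt\BB(L^2(Z))$, where $A_0^{\rm op}$ denotes the commutant of $A$ on $L$. After a transposition in the second factor, we obtain an isomorphism of $fAf$ onto $A_0\ovt\BB(L^2(Z))$ which extends the given identification of $Bf$ with $B_0\ovt L^\infty(Z)$. In particular, $B_0$ is a masa of $A_0$.

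As a $B_0$-$B_0$-bimodule, $fHf$ is a multiple of $L^2(A_0)$. By \lemref{central}, $L^2(A_0)$ contains a non-zero vector which commutes with $B_0$. The corresponding normal positive functional $\varphi$ satisfies $\varphi(ba)=\varphi(ab)$ for $a\in A_0$ and $b\in B_0$. Its support $s$ commutes with $B_0$, so it belongs to $B_0$. By Takesaki's theorem, there is a faithful normal conditional expectation of $sA_0s$ onto $B_0s$. The corner defined by $s\otimes1$ has the required form.
\end{proof}

\section{Realization of a pair of depth two}

\begin{thm}\label{main} Let $B$ be a masa of a W*-algebra $A$. The following conditions are equivalent:
\begin{enumerate}
\item $(A,B)$ is a groupoid pair;
\item $(A,B)$ has depth two;
\item $(A,B)$ is isomorphic to a corner of the tensor product of a Cartan pair $(A_0,B_0)$ with a type I pair;
\item $(A,B)$ is isomorphic to $(W^*(G,\Sigma,\mu),L^\infty(G^{(0)},\mu))$, where $G$ is principal and $G^{(0)}$ is totally disconnected.
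\end{enumerate}
When they hold, one can take $A_0=pAp$ for a projection $p\in A$ of central support $1$. One can take $G$ second countable if $A$ has a separable predual, and \'etale if $B$ is the range of a faithful normal conditional expectation.
\end{thm}

\begin{proof} The implication (iv)$\Rightarrow$(i) is trivial and (i)$\Rightarrow$(ii) is \propref{necessary}. A type I pair comes from the groupoid $Z\times Z$, and a Cartan pair comes from a groupoid by \lemref{cartan}. Their tensor product comes from the product groupoid, so it has depth two, as do its corners. This proves (iii)$\Rightarrow$(ii).

Assume (ii). By \propref{local} and Zorn's lemma, there is a partition of unity $(e_i)$ in $B$ such that
\[e_iAe_i=M_i\ovt\BB(L^2(Z_i)),\qquad Be_i=B_i\ovt L^\infty(Z_i),\qquad Z_i=\{0,1\}^{\kappa_i}.\]
Here $B_i$ is a countably decomposable masa of $M_i$, with a faithful normal conditional expectation $E_i$. Let $p_i\in1\otimes\BB(L^2(Z_i))$ be the projection onto the constant functions. Put $p=\sum p_i$ and $A_0=pAp$. The projection $p$ has central support $1$. We identify $p_iA_0p_i$ with $M_i$. Then $B_0=\bigoplus B_i$ is a masa of $A_0$, and $a\mapsto\sum E_i(p_iap_i)$ is a faithful normal conditional expectation onto it.

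Let $Z$ be the disjoint union of the $Z_i$ and put $e=\sum p_i\otimes{\bf1}_{Z_i}$. Choose an orthonormal basis $(\epsilon_{i,k})_k$ of each $L^2(Z_i)$. Let $v_{i,k}\in1\otimes\BB(L^2(Z_i))$ be the partial isometry with initial projection $p_i$ which sends the constant function $1$ to $\epsilon_{i,k}$. The map $a\mapsto(v_{i,k}^*av_{j,l})$ is an isomorphism of $(A,B)$ onto the corner of
\[(A_0\ovt\BB(L^2(Z)),\,B_0\ovt L^\infty(Z))\]
defined by $e$.

Let us check that $(A_0,B_0)$ has depth two. Put $H_0=L^2(A_0)$, and let $B_0$ act on the right of $H$ through $\bigoplus B_i\otimes1\subset B$. As $A_0$-$B_0$-bimodules,
\begin{align*}
pH&=\bigoplus_jH_0p_j\otimes L^2(Z_j),\\
p(H\otimes_BH)&=\bigoplus_{j,k}(H_0p_j\otimes_{B_0}p_jH_0p_k)\otimes L^2(Z_j\times Z_k).
\end{align*}
The first bimodule is contained in a multiple of $H_0$. The second contains $H_0\otimes_{B_0}H_0$, and by (ii) it is contained in a multiple of the first. So $(A_0,B_0)$ has depth two. It is Cartan by \propref{expected}. This proves (iii).

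Let $(G_0,\Sigma_0)$ be the twisted groupoid given by \lemref{cartan} for $(A_0,B_0)$ and $(p_i)$, and let $X_i$ be the compact open set which corresponds to $p_i$. The projection $e$ corresponds to the clopen subset $\bigsqcup X_i\times Z_i$ of the unit space of $G_0\times(Z\times Z)$. The reduction $G$ of this groupoid to this subset, with the pulled back twist and the product measures, satisfies (iv).

If $A$ has a separable predual, so has $A_0$, and the index set and the cardinals $\kappa_i$ are countable. Then $G$ is second countable if $G_0$ is chosen so. If $B$ is the range of a faithful normal conditional expectation, \propref{expected} and \lemref{cartan} apply directly to $(A,B)$.
\end{proof}

\begin{rem} Depth two does not imply regularity. Let $Z$ be the union of an interval and an isolated atom. The type I pair of $Z$ has depth two, but $\PIN(B)$ generates only the direct sum of the two corners.
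\end{rem}

\section{A regular masa in a factor without Cartan subalgebra}

We first construct a $\mathrm{II}_1$ factor $N$ without Cartan subalgebra. We then exhibit a regular masa in its infinite amplification.

\subsection{An action of the free group} Let $\Gamma\subset\Z^2\rtimes SL_2(\Z)$ be generated by the affine maps
\[s(x_1,x_2)=(x_1+2x_2,\,x_2),\qquad t(x_1,x_2)=(x_1+1,\,2x_1+x_2).\]
Their linear parts freely generate a free group. So $\Gamma$ is free on $s,t$, and the linear part of an element $g\ne1$ is not the identity. For a prime $p\ge5$, put $G_p=\F_p^2\rtimes SL_2(\F_p)$.

\begin{lem}\label{expansion} There are $p_0\ge5$ and $\gamma>0$ with the following property. Let $\G=\prod_{p\ge p_0}G_p$, into which $\Gamma$ is mapped by reduction. In every continuous unitary representation of $\G$, every vector $\zeta$ is within distance $\gamma\max(\|s\zeta-\zeta\|,\|t\zeta-\zeta\|)$ of a $\G$-invariant vector.
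\end{lem}

\begin{proof} The image of $\Gamma$ in $G_p$ maps onto $SL_2(\F_p)$, so it contains either all translations or no non-trivial one. In the second case it has a central element with linear part $-1$. The unique fixed point of this element is then fixed by $\Gamma$, although $t$ has no fixed point. Hence the image is $G_p$. The same argument over $\C$ shows that the Zariski closure of $\Gamma$ is $\C^2\rtimes SL_2(\C)$, which is connected and perfect. The only simple quotient of $G_p$ is $PSL_2(\F_p)$. By Goursat's lemma, $\Gamma$ maps onto every finite product of distinct $G_p$.

By \cite[Theorem 1]{sgv}, if a finitely generated subgroup of $GL_n(\Z)$ has a connected perfect Zariski closure, the Cayley graphs of its reductions modulo the square-free integers with large prime factors are expanders. Thus the Laplacian of $\{s^{\pm1},t^{\pm1}\}$ is bounded below, uniformly over the non-trivial irreducible representations of $\G$. This is the assertion.
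\end{proof}

From now on, $p$ denotes a prime at least equal to $p_0$, and $I,S$ denote finite sets of such primes. The matrix algebra $M_p=M_p(\C)$ has the Weyl basis $(W_v)_{v\in\F_p^2}$, with $W_vW_w=\chi([v,w]/2)W_{v+w}$. Here $\chi$ is a non-trivial character of $\F_p$ and $[v,w]$ is the determinant. The group $G_p$ acts on $M_p$: a translation $u$ acts by $\Ad W_u$, and $g\in SL_2(\F_p)$ sends $W_v$ to $W_{gv}$. Let $\pi_p$ be a projective representation on $\C^p$ which implements this action. We record two properties.

\begin{enumerate}
\item[(a)] The representation of $G_p$ on the space $M_p^0$ of matrices of trace zero is irreducible. Indeed, the lines $\C W_v$, $v\ne0$, carry distinct characters of the translations and are permuted transitively. In particular $\pi_p$ is irreducible.
\item[(b)] If the linear part of $g\in G_p$ is not the identity, then $|\Tr\,\pi_p(g)|^2\le p$. Indeed, this number is the trace of $\Ad\pi_p(g)$ on $M_p$, and at most $p$ of the lines $\C W_v$ are fixed.
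\end{enumerate}

Let $R=\bigotimes_pM_p$ be the hyperfinite $\mathrm{II}_1$ factor, with trace $\tau$, and put $R_I=\bigotimes_{p\in I}M_p$. Let $\sigma$ be the product action of $\G$ on $R$. We put $N=R\rtimes\Gamma$ and denote by $u_g$ the canonical unitaries.

\subsection{The regular masa} Fix a unit vector $\zeta\in\C^p$ and put $\zeta_y=\pi_p(y)\zeta$ for $y\in G_p$. Since $\pi_p$ is irreducible, the formula
\[(V_p\eta)(y)=(p/|G_p|)^{1/2}\la\eta,\zeta_y\ra\]
defines an isometry $V_p:\C^p\to\ell^2(G_p)$. Write $\pi_p(g)\zeta_y=c(g,y)\zeta_{gy}$ and define $\lambda_p(g)\delta_y=c(g,y)\delta_{gy}$. Then $\lambda_p$ is a projective representation which normalizes $\ell^\infty(G_p)$, and $\lambda_p(g)V_p=V_p\pi_p(g)$. The state $\varphi_p(x)=p^{-1}\Tr(V_p^*xV_p)$ of $\BB(\ell^2(G_p))$ is invariant under $\Ad\lambda_p$. We form the infinite tensor products
\[Q=\bigotimes_p(\BB(\ell^2(G_p)),\varphi_p),\qquad B=\bigotimes_p\ell^\infty(G_p)\subset Q.\]
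The algebra $Q$ is a hyperfinite factor. The support $e=\bigotimes V_pV_p^*$ of the product state satisfies $eQe=R$. Since $\prod|G_p|/p=\infty$, the factor $Q$ is of type $\mathrm{II}_\infty$. The action $\bigotimes\Ad\lambda_p$ of $\Gamma$ on $Q$ preserves $B$, fixes $e$ and restricts to $\sigma$ on $R$. We also denote it by $\sigma$. Then
\[A=Q\rtimes\Gamma\qquad\hbox{satisfies}\qquad eAe=N.\]

\begin{prop}\label{regular} The algebra $B$ is a masa of $A$, and the unitaries which normalize it generate $A$. Moreover, $N$ is a $\mathrm{II}_1$ factor and $A$ is a $\mathrm{II}_\infty$ factor.
\end{prop}

\begin{proof} The monomial unitaries of the algebras $\BB(\ell^2(G_p))$ and the $u_g$ normalize $B$ and generate $A$. Let $x\in B'\cap A$. Its Fourier coefficients $x_g\in Q$ satisfy $bx_g=x_g\sigma_g(b)$ for $b\in B$. Let $E_I$ be the map of $Q$ onto $\bigotimes_{p\in I}\BB(\ell^2(G_p))$ obtained by applying the states $\varphi_p$, $p\notin I$. Then $E_I(x_g)$ tends strongly to $x_g$ as $I$ increases. The element
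\[b_I=E_I(x_g)\,\textstyle\bigotimes_{p\in I}\lambda_p(g)\]
commutes with $\bigotimes_{p\in I}\ell^\infty(G_p)$, so it belongs to this algebra. For $g=1$, this shows that $x_1\in B$.

Let $g\ne1$ and $p\notin I$. We have $b_I=(\id\otimes\varphi_p)(b_{I\cup\{p\}}(1\otimes\lambda_p(g)^*))$. Hence $\|b_I\|\le c_p\|x_g\|$, where $c_p$ is the norm of the functional $b\mapsto\varphi_p(b\lambda_p(g)^*)$ on $\ell^\infty(G_p)$. If $q_y$ is the projection onto $\C\zeta_y$, then
\[c_p=|G_p|^{-1}\sum_y|\Tr(\pi_p(g)q_y)|.\]
Split $\pi_p(g)$ and $q_y$ into their scalar and trace zero parts. By (a), Schur's orthogonality relations and (b), we get for all large $p$
\[c_p^2\le|G_p|^{-1}\sum_y|\Tr(\pi_p(g)q_y)|^2\le\frac{|\Tr\,\pi_p(g)|^2}{p^2}+\frac p{p^2-1}\le\frac1p+\frac p{p^2-1}.\]
Letting $p$ tend to infinity gives $b_I=0$. Thus $x_g=0$, and $B$ is a masa. The centre of $A$ lies in $B\subset Q$, so it is trivial. The last assertion follows.
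\end{proof}

\subsection{Absence of Cartan subalgebra} We write $B_1\prec R$ when a corner of $B_1$ embeds into $R$ inside $N$, in the sense of \cite[Theorem 2.1]{pop}. We use the following two theorems.

\begin{enumerate}
\item[(PV)] If $N=R\rtimes\Gamma$, where $\Gamma$ is a non-abelian free group acting on a tracial algebra $R$, every Cartan subalgebra $B_1$ of $N$ satisfies $B_1\prec R$ \cite[Theorem 1.6]{pv}.
\item[(OP)] Let $N$ be a finite von Neumann algebra with the complete metric approximation property, and let $B_1\subset N$ be abelian. There is a state on $\BB(L^2(B_1))$ which extends the trace of $B_1$ and is invariant under conjugation by the unitaries of $B_1$ and by the unitaries of $L^2(B_1)$ which the normalizer of $B_1$ induces \cite[Theorem 3.5 and Proposition 3.2]{op}.
\end{enumerate}

Our factor $N$ has the complete metric approximation property. To see this, compose the expectations onto the algebras $R_I\rtimes\Gamma$ with finitely supported multipliers of $\Gamma$ which tend to $1$ and whose completely bounded norms tend to $1$ \cite{dch}.

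\begin{lem}\label{inside} If $N$ has a Cartan subalgebra, it has a Cartan subalgebra $B_1\subset R$. Moreover, for each $g\in\Gamma$, there is a unitary $v_g\in R$ such that $v_gu_g$ normalizes $B_1$.
\end{lem}

\begin{proof} By (PV), there are a projection $e_0\in R$, a unital abelian subalgebra $C_0\subset e_0Re_0$ and a non-zero projection $f_0\in M=C_0'\cap e_0Ne_0$ such that $C_0f_0$ is a Cartan subalgebra of $f_0Nf_0$. Then $f_0Mf_0=C_0f_0$. If $z$ is the central support of $f_0$ in $M$, the algebra $Mz$ is finite of type I. Let $C$ be a masa of $e_0Re_0$ containing $C_0$. By \lemref{abelian}, $Mz$ has a non-zero abelian projection $f$ which commutes with $C$. It is equivalent in $M$ to a subprojection of $f_0$. Thus $C_0f$ is a Cartan subalgebra of $fNf$, necessarily equal to $Cf$.

We claim that $f\in R$. Put $M_1=C'\cap e_0Ne_0$. Then $C$ is central in $M_1$, the expectation $E_R$ maps $M_1$ onto $C$, and $fM_1f=Cf$. Suppose that $f$ has a non-zero Fourier component in $Ru_g$, with $g\ne1$. This component lies in $M_1$. Its polar part $w\in M_1\cap Ru_g$ has both supports in $C$, so they are equal to the same projection $z_1$. Moreover $z_1f\ne0$, since $\tau(w^*f)>0$. As $z_1f$ is abelian, there is a non-zero central projection $z_2\le z_1$ of $M_1$ such that $M_1z_2$ is an algebra of $k\times k$ matrices over $Cz_2$. Let $(e_{ij})$ be its matrix units. Each $w^nz_2$ is a unitary of this algebra, whence
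\[\sum_{i,j}\|E_R(e_{ij}w^n)\|_2^2=k\|E_R(e_{11})\|_2^2>0.\]
But $w^n\in Ru_{g^n}$ and the $g^n$ are distinct, so the left side tends to $0$. This proves the claim. Shrinking $f$ so that $\tau(f)=1/n$ and using matrix units of $R$, we obtain from $Cf$ a Cartan subalgebra $B_1\subset R$ of $N$.

If $y\in Ru_g$ is a Fourier component of $w\in\PIN(B_1)$, then $w^*y$ commutes with $B_1$, so $y\in wB_1$. Hence $\PIN(B_1)\cap Ru_g$ spans a weakly dense subspace of $Ru_g$. Since $R$ is a factor, $e_1Ru_ge_2\ne0$ for all non-zero projections $e_1,e_2\in B_1$. As $N$ is finite, it follows that a maximal element of $\PIN(B_1)\cap Ru_g$ is unitary.
\end{proof}

\begin{prop}\label{nocartan} The factor $N$ has no Cartan subalgebra.
\end{prop}

\begin{proof} Otherwise, take $B_1$, $v_s$ and $v_t$ as in \lemref{inside}. Let $q$ be the projection of $L^2(R)$ onto $L^2(B_1)$. Composing the state given by (OP) with the compression by $q$, we obtain a state $\psi$ on $\BB(L^2(R))$ with $\psi(q)=1$. It restricts to $\tau$ on the left and on the right multiplications by $R$. It is invariant under conjugation by the unitaries $U_g:x\mapsto v_g\sigma_g(x)v_g^*$, for $g=s,t$. It vanishes on the compact operators, because it is central for the diffuse algebra $B_1$.

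Fix $\varepsilon>0$. Choose $I$ and unitaries $v_g'\in R_I$ such that $\|v_g'-v_g\|_2<\varepsilon$ for $g=s,t$. Define $U_g'$ like $U_g$, with $v_g'$ in place of $v_g$. Then $U_g'=Y_gU_g$, where $Y_g$ is the conjugation by $v_g'v_g^*$, and $\psi(|Y_g-1|^2)^{1/2}\le2\varepsilon$. So conjugation by $U_g'$ moves $\psi$ by at most $4\varepsilon$ in norm. Write
\[L^2(R)=L^2(R_I)\otimes\K,\qquad\K=\bigoplus_{S\cap I=\emptyset}\K_S,\qquad\K_S=\bigotimes_{p\in S}M_p^0.\]
The unitary $U_g'$ is a tensor product whose second factor is $\sigma_g$. Therefore the state $\psi'(T)=\psi(1\otimes T)$ of $\BB(\K)$ satisfies $\|\psi'\circ\Ad\sigma_g-\psi'\|\le4\varepsilon$ for $g=s,t$. It vanishes on the compact operators.

For a contraction $T\in\BB(\K)$, put $\overline T=\int_\G\sigma_hT\sigma_h^*\,dh$. We claim that
\begin{equation}\label{average}|\psi'(T)-\psi'(\overline T)|\le4\gamma\sqrt{5\varepsilon}.\end{equation}
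By the theorems of Goldstine and Mazur, $\psi'$ is a weak limit of normal states which $\Ad\sigma_s$ and $\Ad\sigma_t$ move by at most $5\varepsilon$. Let $k$ be the density operator of such a state. By the Powers--St\o rmer inequality, $s$ and $t$ move the Hilbert--Schmidt operator $k^{1/2}$ by at most $\sqrt{5\varepsilon}$. By \lemref{expansion}, every $h\in\G$ moves it by at most $2\gamma\sqrt{5\varepsilon}$, and hence moves $k$ by at most $4\gamma\sqrt{5\varepsilon}$ in trace norm. Integrating over $\G$ and passing to the limit gives \eqref{average}.

Put $m=\dim L^2(R_I)$ and let $f=(\Tr\otimes\id)(q)\in\BB(\K)$. Let $T$ be the spectral projection of $f$ for the interval $[\varepsilon/m,\infty)$. The positive operator $(1\otimes(1-T))\,q\,(1\otimes(1-T))$ is an $m\times m$ matrix whose diagonal entries have norm at most $\varepsilon/m$. Its norm is thus at most $\varepsilon$. Since $\psi(q)=1$, we get
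\[\psi'(1-T)=\psi\big(q(1\otimes(1-T))q\big)\le\varepsilon.\]

We show that $\overline T$ is compact. By (a), the representations $\K_S$ of $\G$ are irreducible and pairwise inequivalent. So $\overline T$ acts on $\K_S$ as the scalar $\Tr(TP_S)/\dim\K_S$, where $P_S$ is the projection onto $\K_S$. Let $n=\prod_{p\in I\cup S}p$ and let $(x_j)$ be an orthonormal basis of $R_{I\cup S}\simeq M_n(\C)$ for $\tau$. Every state $\omega$ of $M_n(\C)$ satisfies $\sum|\omega(x_j)|^2\le n$. Applying this to the composition of $E_{B_1}$ with each character of $B_1$, we obtain
\[\Tr(fP_S)=\Tr(q(1\otimes P_S))\le\sum_j\|E_{B_1}(x_j)\|_2^2\le n.\]
Since $T\le(m/\varepsilon)f$, the scalar in question is at most
\[\frac m\varepsilon\,\prod_{p\in I}p\ \prod_{p\in S}\frac p{p^2-1}.\]
Only finitely many of these numbers exceed a given positive bound. So $\overline T$ is compact and $\psi'(\overline T)=0$.

Now \eqref{average} gives $1-\varepsilon\le4\gamma\sqrt{5\varepsilon}$, which is false for small $\varepsilon$.
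\end{proof}

\begin{thm}\label{example} There is a $\mathrm{II}_\infty$ factor $A$ with separable predual which has the following properties:
\begin{enumerate}
\item $A$ has a regular masa $B$, and there is a faithful normal semifinite operator-valued weight from $A$ to $B$;
\item for every non-zero projection $f\in A$, the factor $fAf$ has no Cartan subalgebra;
\item no masa of $A$ gives a groupoid pair. In particular, $A$ is not the W*-algebra of a second countable twisted principal groupoid.
\end{enumerate}
\end{thm}

\begin{proof} Take $A=Q\rtimes\Gamma$. The masa is given by \propref{regular}, and an operator-valued weight exists for every inclusion of semifinite algebras \cite{haa}. This proves (i).

Suppose that $fAf$ has a Cartan subalgebra $B_2$, with expectation $E$. Let $\mu$ be a faithful normal state of $B_2$. The density of $\mu\circ E$ with respect to the trace commutes with $B_2$, so it is affiliated with $B_2$. Hence $B_2$ contains non-zero finite projections. Being diffuse, it contains a projection $f'$ of trace $\Tr(e)/n$ for some integer $n$. Then $N=eAe\simeq M_n(\C)\otimes f'Af'$ has a Cartan subalgebra, which contradicts \propref{nocartan}. This proves (ii).

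Assertion (iii) follows from (ii) and \thmref{main}. For its last part, recall that $L^\infty(G^{(0)},\mu)$ is a masa when $G$ is principal and second countable \cite[Theorem 5.1]{hah:regular}.
\end{proof}

\begin{cor}\label{hyperfinite} The hyperfinite $\mathrm{II}_\infty$ factor has a regular masa which does not give a groupoid pair.
\end{cor}

\begin{proof} The masa $B$ is regular in $Q$. Given a right $B$-module $\K$, let $\K^g$ be the same space with the action twisted by $\sigma_g$. As a $Q$-$B$-bimodule, $L^2(A)=\bigoplus_gL^2(Q)^g$. Hence
\[L^2(A)\otimes_BL^2(A)=\bigoplus_gL^2(A)\otimes_Q\big(L^2(Q)\otimes_BL^2(Q)\big)^g.\]
If $(Q,B)$ had depth two, this $A$-$B$-bimodule would be contained in a multiple of $\bigoplus_gL^2(A)^g$. Right multiplication by $u_g$ identifies $L^2(A)^g$ with $L^2(A)$. So $(A,B)$ would have depth two, contrary to Theorems~\ref{main} and~\ref{example}.
\end{proof}

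\begin{thebibliography}{99}

\bibitem{ac} L.~Accardi and C.~Cecchini, \textit{Conditional expectations in von Neumann algebras and a theorem of Takesaki}, J. Funct. Anal. \textbf{45} (1982), 245--273.

\bibitem{bro} A.~Brothier, \textit{The Takesaki equivalence relation for maximal abelian subalgebras}, M\"unster J. Math. \textbf{5} (2012), 59--72.

\bibitem{dch} J.~De Canni\`ere and U.~Haagerup, \textit{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. \textbf{107} (1985), 455--500.

\bibitem{dfp} A.~Donsig, A.~Fuller and D.~Pitts, \textit{Von Neumann algebras and extensions of inverse semigroups}, Proc. Edinb. Math. Soc. \textbf{60} (2017), 57--97.

\bibitem{eno} M.~Enock, \textit{Measured quantum groupoids with a central basis}, J. Operator Theory \textbf{66} (2011), 3--58.

\bibitem{ev} M.~Enock and J.-M.~Vallin, \textit{Inclusions of von Neumann algebras, and quantum groupoids}, J. Funct. Anal. \textbf{172} (2000), 249--300.

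\bibitem{fhm} J.~Feldman, P.~Hahn and C.~Moore, \textit{Orbit structure and countable sections for actions of continuous groups}, Adv. Math. \textbf{28} (1978), 186--230.

\bibitem{fm} J.~Feldman and C.~Moore, \textit{Ergodic equivalence relations, cohomology, and von Neumann algebras, II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem{fre} D.~Fremlin, \textit{Measure theory, Vol.~3: Measure algebras}, Torres Fremlin, Colchester, 2002.

\bibitem{haa} U.~Haagerup, \textit{Operator valued weights in von Neumann algebras, I}, J. Funct. Anal. \textbf{32} (1979), 175--206.

\bibitem{hah:regular} P.~Hahn, \textit{The regular representations of measure groupoids}, Trans. Amer. Math. Soc. \textbf{242} (1978), 35--72.

\bibitem{hah:rec} P.~Hahn, \textit{Reconstruction of a factor from measures on Takesaki's unitary equivalence relation}, J. Funct. Anal. \textbf{31} (1979), 263--271.

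\bibitem{ks} L.~Kadison and K.~Szlach\'anyi, \textit{Bialgebroid actions on depth two extensions and duality}, Adv. Math. \textbf{179} (2003), 75--121.

\bibitem{kum} A.~Kumjian, \textit{On C*-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{mah} D.~Maharam, \textit{Decompositions of measure algebras and spaces}, Trans. Amer. Math. Soc. \textbf{69} (1950), 142--160.

\bibitem{op} N.~Ozawa and S.~Popa, \textit{On a class of $\mathrm{II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. \textbf{172} (2010), 713--749.

\bibitem{pop} S.~Popa, \textit{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem{ps} S.~Popa and D.~Shlyakhtenko, \textit{Cartan subalgebras and bimodule decompositions of $\mathrm{II}_1$ factors}, Math. Scand. \textbf{92} (2003), 93--102.

\bibitem{pv} S.~Popa and S.~Vaes, \textit{Unique Cartan decomposition for $\mathrm{II}_1$ factors arising from arbitrary actions of free groups}, Acta Math. \textbf{212} (2014), 141--198.

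\bibitem{raa} A.~Raad, \textit{A generalization of Renault's theorem for Cartan subalgebras}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4801--4809.

\bibitem{ram} A.~Ramsay, \textit{Topologies on measured groupoids}, J. Funct. Anal. \textbf{47} (1982), 314--343.

\bibitem{ren:cartan} J.~Renault, \textit{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bulletin \textbf{61} (2008), 29--63.

\bibitem{ren:W} J.~Renault, \textit{Cartan subalgebras in W*-algebras}, arXiv:2403.17621.

\bibitem{sgv} A.~Salehi Golsefidy and P.~Varj\'u, \textit{Expansion in perfect groups}, Geom. Funct. Anal. \textbf{22} (2012), 1832--1891.

\bibitem{sut:masa} C.~Sutherland, \textit{Maximal abelian subalgebras of von Neumann algebras and representations of equivalence relations}, Trans. Amer. Math. Soc. \textbf{280} (1983), 321--337.

\bibitem{sut:cartan} C.~Sutherland, \textit{Cartan subalgebras, transverse measures and non-type-I Plancherel formulae}, J. Funct. Anal. \textbf{60} (1985), 281--308.

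\bibitem{tak} M.~Takesaki, \textit{On the unitary equivalence among the components of decompositions of representations of involutive Banach algebras and the associated diagonal algebras}, T\^ohoku Math. J. \textbf{15} (1963), 365--393.

\bibitem{tak:book} M.~Takesaki, \textit{Theory of operator algebras II}, Springer-Verlag, Berlin, 2003.

\end{thebibliography}
\end{document}
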